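# Coloring intersecting hypergraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** A hypergraph is intersecting if no two of its edges are disjoint. We show that there is an absolute constant $c>0$ such that, for large $k$, every intersecting $k$-uniform hypergraph with fewer than
$$2^k\exp\big(c(\log k)^{3/2}\big)$$
edges is 2-colorable. Without the intersection property, $O(k^22^k)$ edges can force three colors. The two extremal functions therefore differ by more than any power of $k$.

## 1 Introduction

The oldest extremal question in hypergraph coloring asks for $m(k)$, the least number of edges in a $k$-uniform hypergraph with no proper 2-coloring. The best published bounds are due to Radhakrishnan-Srinivasan [13] and Erdős [6]:
$$\Omega\big(2^k\sqrt{k/\log k}\big)\le m(k)\le O(k^22^k).\tag{1}$$

In 1975 Erdős and Lovász [7] began to study how restrictions on the intersections of edges affect colorability. For simple hypergraphs, in which two edges share at most one vertex, they showed that the base 2 in (1) becomes 4. Frieze and Mubayi [10] later proved that a simple $k$-uniform hypergraph of maximum degree $\Delta$ has chromatic number $O_k((\Delta/\log\Delta)^{1/(k-1)})$, and Dhawan-Methuku-Vo [5] improved the constant. Frieze and Mubayi also conjectured that any forbidden subhypergraph gives the same saving. This is false for $k\ge3$ [4], while a proof for graphs has been announced [12].

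Much less is known about the other restriction considered in [7]. A hypergraph is *intersecting* if every two edges share at least one vertex. Let $m^{**}(k)$ be the least number of edges in an intersecting $k$-uniform hypergraph that is not 2-colorable. Iterating the Fano plane gives the following bound.

**Theorem 1 ([7]).** *If $k$ is a power of 3, then $m^{**}(k)\le 7^{(k-1)/2}$.*

To our knowledge, the only asymptotic lower bound on $m^{**}(k)$ has been the trivial $m^{**}(k)\ge m(k)$, so it was open whether the two functions have different orders of magnitude. See [14] for a survey. Our main result shows that they do.

**Theorem 2.** *There is a constant $c>0$ such that the following holds for all large $k$. If $H$ is an intersecting hypergraph that is not 2-colorable, and all its edges have size at least $k$, then*
$$|E(H)|\ge 2^k\exp\big(c(\log k)^{3/2}\big).$$

By (1), the ratio $m^{**}(k)/m(k)$ thus exceeds every fixed power of $k$. The proof also applies to a monotone Boolean function whose minterms and maxterms all have size at least $k$, and gives the same lower bound for their total number. The standard counting inequality for such functions, used by Fredman and Khachiyan [8], gives $2^k$.

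We deduce Theorem 2 from a statement about random sets. It gives conditions under which two independent random sets are disjoint about as often as a Poisson law would suggest.

**Theorem 3.** *Let $\ell$ be large, and put $\Lambda=\frac1{100}\sqrt{\log \ell}$ and $\beta=e^{-3\Lambda}$. Let $A$ and $B$ be independent random subsets of a finite set such that:*

**(a)** *$|A|\le2\ell$ always, and $\mathsf E|B|\le2\ell$.*

**(b)** *$\Pr(u\in B)\le\ell^{-1}\log^3\ell$ and $\Pr(u,v\in B)\le\ell^{-2}\log^6\ell$ for all distinct $u,v$.*

**(c)** *$\mathsf E|A\cap B|\le\Lambda/2$.*

**(d)** *For every family $\mathcal U$ of at most $\exp(\beta^4\ell)$ sets, each of size at most $2\ell$, the probability that $|A\cap U|\ge\beta\ell$ for some $U\in\mathcal U$ is at most $\beta$.*

*Then $\Pr(A\cap B=\emptyset)\ge e^{-\Lambda}/3$.*

Neither (b) nor (d) can be dropped. Two random lines of a projective plane satisfy all the conditions except (d). A random transversal of the rows of an $\ell\times\ell$ grid, together with a random row, satisfies all except (b).

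The lower bound in (1) comes from analyzing a coloring algorithm. We instead choose a partial coloring that minimizes a weighted count of the edges that can still become monochromatic. If there are few edges to begin with, minimality forces the surviving red and blue edges to satisfy (a)–(d). Theorem 3 then produces a disjoint pair, which is impossible. This argument is in Section 2.

Theorem 3 is proved in Section 3, using several known ideas. The index increment is that of weak regularity lemmas, as in Frieze-Kannan [9]. Describing a set by a small sample resembles the fingerprints of the container method [1, 15]. The capped counting functions are modeled on those of Conlon-Gowers [3], and the final comparison is in the spirit of the Stein-Chen method [2].

Theorem 2 falls well short of the bound in Theorem 1, and it does not improve (1) or the theorem of Frieze and Mubayi. We can raise the base of the exponential only under a parity assumption, which the examples behind Theorem 1 satisfy.

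**Theorem 4.** *Let $k$ be odd, and let $H$ be a $k$-uniform hypergraph that is not 2-colorable, in which every two edges share an odd number of vertices. Then $|E(H)|\ge(1+\sqrt2)^{k-1}$.*

This suggests the following conjecture, which we have not been able to prove.

**Conjecture 5.** *There is a constant $c>0$ such that $m^{**}(k)\ge(2+c)^k$ for all large $k$.*

All logarithms are natural, and inequalities are claimed only for large $k$ and $\ell$. We often use the fact that $e^{-\Lambda}$ and $\beta$ are $\ell^{-o(1)}$, yet smaller than every fixed power of $1/\log\ell$.

## 2 Intersecting hypergraphs

This section derives Theorem 2 from Theorem 3.

Let $\mathcal A$ and $\mathcal B$ be finite families of subsets of a finite set $V$, with repetitions allowed. Call $(\mathcal A,\mathcal B)$ a *dual pair* if

- every member of $\mathcal A$ meets every member of $\mathcal B$, and
- every red-blue coloring of $V$ has an all-red member of $\mathcal A$ or an all-blue member of $\mathcal B$.

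If $H$ is as in Theorem 2, then $(E(H),E(H))$ is a dual pair. The minterms and maxterms of a monotone Boolean function also form one.

A *restriction* is obtained as follows. Color some of the vertices, possibly none. Discard the members of $\mathcal A$ that have a blue vertex and the members of $\mathcal B$ that have a red vertex. Then delete the colored vertices from $V$ and from the remaining sets. The result is again a dual pair, because a vertex common to surviving members of $\mathcal A$ and $\mathcal B$ must be uncolored.

Put
$$\gamma=10^{-5}\sqrt{\log k},\qquad L_0=\log^2k.$$
Fix a dual pair $(\mathcal A_0,\mathcal B_0)$ whose members all have size at least $k$, and suppose that
$$s:=2^{-k}\big(|\mathcal A_0|+|\mathcal B_0|\big)<\tfrac12k^{\gamma/2}.\tag{2}$$
It suffices to show that (2) leads to a contradiction.

Consider a restriction $(\mathcal A,\mathcal B)$ of this pair, together with real parameters
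$$\sqrt k\le\ell\le k,\qquad L_0\le L\le2L_0,\qquad |t|\le L_0.$$
For a set $S$ write $d(S)=|S|/\ell-1$ and $w(S)=2^{-|S|}\cosh(Ld(S))$. Define
$$\Phi=e^t\sum_{S\in\mathcal A}w(S)+e^{-t}\sum_{S\in\mathcal B}w(S),\qquad 
\Psi=\Phi\cdot\Big(\frac k\ell\Big)^{\gamma}\exp\Big(\frac{2L_0-L}{100}+\frac{t^2}{L_0}\Big).$$

We always have $\Phi\ge1/2$. To see this, color the remaining vertices independently, using red with probability $(1+t/\ell)/2$. Since $|t|\le L$, a set $S$ is all red with probability at most
$$2^{-|S|}e^{t}e^{td(S)}\le2e^tw(S).$$
Similarly, it is all blue with probability at most $2e^{-t}w(S)$. The second property of a dual pair now gives $2\Phi\ge1$.

For the original pair, with $\ell=k$, $L=2L_0$ and $t=0$, every set has
$$w(S)\le2^{-|S|}e^{2L_0(|S|-k)/k}\le2^{-k},$$
so $\Psi\le s$.

There are finitely many restrictions, and the parameters range over a compact set. **For the rest of this section, fix a restriction $(\mathcal A,\mathcal B)$ and parameters $\ell,L,t$ that minimize $\Psi$.** Then $\Psi/\Phi\le2s<k^{\gamma/2}$. Since $\gamma\log k=o(L_0)$, it follows that
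$$\ell>\sqrt k,\qquad L>L_0,\qquad t=o(L_0).\tag{3}$$

Let $\pi$ be the probability distribution on the disjoint union of $\mathcal A$ and $\mathcal B$ in which each set has probability proportional to its term in $\Phi$. Put
$$h_u=\pi(u\in S),\qquad h_{uv}=\pi(u,v\in S),\qquad\varepsilon=L/\ell,$$
and define $\Lambda$ and $\beta$ from $\ell$ as in Theorem 3. The next two lemmas record what minimality gives.

**Lemma 6.** *The distribution $\pi$ has the following properties.*

**(i)** *$\pi(\mathcal A)=1/2+o(1)$ and $\mathsf E_\pi|d(S)|\le1/50$.*

**(ii)** *$h_u\le64\varepsilon$ for all $u$, and $\sum_uh_u^2\le32(\gamma+1)$.*

**(iii)** *$h_{uv}\le256\varepsilon^2$ for all distinct $u,v$.*

**Lemma 7.** *Let $\mathcal U$ be a family of at most $\exp(\beta^4\ell)$ sets, each of size at most $2\ell$. Call $S\in\mathcal A$ covered if $|S|\le2\ell$ and $|S\cap U|\ge\beta\ell$ for some $U\in\mathcal U$. Then the covered sets have total $\pi$-measure at most $\beta/3$.*

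### 2.1 Proof of Theorem 2

Draw $A$ from $\pi$ conditioned on $\{S\in\mathcal A:|S|\le2\ell\}$. Independently, draw $B$ from $\pi$ conditioned on $\mathcal B$. By Lemma 6(i) and Markov's inequality, both conditioning events have probability at least $1/3$.

We check the hypotheses of Theorem 3. Condition (a) holds because $\mathsf E|B|\le(1+3/50)\ell$. Condition (b) follows from Lemma 6(ii) and (iii), since $\varepsilon=O(\ell^{-1}\log^2\ell)$. For (c), we use $\ell>\sqrt k$ to obtain
$$\mathsf E|A\cap B|\le9\sum_uh_u^2\le288(\gamma+1)\le\Lambda/2.$$
Condition (d) follows from Lemma 7.

Hence $A$ and $B$ are disjoint with positive probability. This is impossible in a dual pair, so (2) is false. $\square$

### 2.2 Proof of Lemma 6

By (3), we may vary $t$ in both directions, and we may decrease $L$ or $\ell$. Differentiating $\log\Psi$ in these three parameters gives
$$\pi(\mathcal A)-\pi(\mathcal B)=-\frac{2t}{L_0},\qquad 
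\mathsf E_\pi\big[d\tanh(Ld)\big]\le\frac1{100},\qquad 
\mathsf E_\pi\big[-\varepsilon|S|\tanh(Ld)\big]\le\gamma,\tag{4}$$
where $d=d(S)$. Since $|d|\le d\tanh(Ld)+1/L$, the first two relations prove (i).

Deleting one vertex from $S$ multiplies $w(S)$ by $2r(S)$, where
$$r(S)=\frac{\cosh(Ld-\varepsilon)}{\cosh(Ld)}=\cosh\varepsilon-\tanh(Ld)\sinh\varepsilon .$$
Thus $|r(S)-1+\varepsilon\tanh(Ld)|\le\varepsilon^2$. Put $\tau_u=\mathsf E_\pi[1_{u\in S}(r(S)-1)]$. By the last relation in (4),
$$\tau_u\le2\varepsilon h_u,\qquad\sum_u\tau_u\le\gamma+\varepsilon^2\,\mathsf E_\pi|S|\le\gamma+1.\tag{5}$$

Fix a vertex $u$ and a number $z\in[0,1]$. With probability $1/2$, color $u$ red and replace $t$ by $t-z$. Otherwise, color $u$ blue and replace $t$ by $t+z$. Let $\Phi'$ be the new value of $\Phi$.

By minimality, $\Phi'/\Phi\ge\exp((\pm2tz-z^2)/L_0)$ in the two cases, so $\mathsf E\Phi'/\Phi\ge1-z^2$. In expectation, the term of a set $S$ is multiplied by $\cosh z$ if $u\notin S$, and by $e^{-z}r(S)$ if $u\in S$. Therefore
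$$1-z^2\le(1-h_u)\cosh z+e^{-z}(h_u+\tau_u).$$
Taking $z=0$ shows that $\tau_u\ge0$. The bounds $\cosh z\le1+z^2$ and $e^{-z}\le1-z/2$ then give $\tau_u\ge h_uz/2-2z^2$. With $z=h_u/8$ this becomes
$$\tau_u\ge h_u^2/32.$$
Together with (5), this proves (ii).

For (iii), give $u$ and $v$ opposite colors, choosing between the two ways at random, and keep the parameters fixed. In expectation, the term of $S$ is multiplied by $1$, $r(S)$ or $0$, according as $S$ contains neither, one or both of the vertices. Minimality gives
$$h_{uv}\le2\varepsilon(h_u+h_v)\le256\varepsilon^2.\qquad\square$$

### 2.3 Proof of Lemma 7

Put $\delta=\beta^{3/2}$. Independently, color each vertex red with probability $\delta/2$, color it blue with probability $\delta/2$, and otherwise leave it uncolored. Write $x_v=1,-1,0$ in these three cases, and let $x(U)=\sum_{v\in U}x_v$. Keep the parameters fixed, and let $\Phi'$ be the new value of $\Phi$. By minimality, $\Phi'\ge\Phi$ in every outcome.

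Let $\mathcal G$ be the event that $x(U)<\delta\beta\ell/2$ for all $U\in\mathcal U$. For $|a|\le1$ we have $\mathsf Ee^{ax_v}\le e^{\delta a^2}$. Markov's inequality with $a=\beta/16$ and a union bound give
$$1-\Pr(\mathcal G)\le\exp\big(\beta^4\ell-\delta\beta^2\ell/50\big)=o(\beta).\tag{6}$$

Consider $S\in\mathcal A$. Its term is multiplied by $Q_S\prod_{v\in S}(1+x_v)$, where $Q_S$ is the factor by which its hyperbolic cosine changes. If $|S|>2\ell$, then $Q_S\le1$. Otherwise $Q_S\le e^{\varepsilon Y}$, where $Y$ is the number of colored vertices of $S$.

The product $\prod_{v\in S}(1+x_v)$ is a probability density. Write $\Pr_S$ and $\mathsf E_S$ for the measure it defines. Under this measure the $x_v$ remain independent, each vertex of $S$ is red with probability $\delta$ and otherwise uncolored, and the other vertices keep their distributions. Hence
$$\mathsf E_SQ_S^2\le\exp\big(2\ell\delta(e^{2\varepsilon}-1)\big)\le1+6\delta L.$$
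In particular, the term of $S$ is multiplied by at most $1+6\delta L$ in expectation. By symmetry the same holds for $S\in\mathcal B$.

Now suppose that $S$ is covered, with $|S\cap U|\ge\beta\ell$. Under $\Pr_S$, the sum $x(U)$ has mean at least $\delta\beta\ell$ and variance at most $2\delta\ell$. Chebyshev's inequality gives $\Pr_S(\mathcal G)\le8/(\delta\beta^2\ell)=o(1)$. By Cauchy-Schwarz, $\mathsf E_S[Q_S1_{\mathcal G}]\le1/2$.

Let $b$ be the $\pi$-measure of the covered sets. Summing over all sets, we get
$$\Pr(\mathcal G)\le\mathsf E[\Phi'1_{\mathcal G}]/\Phi\le(1-b)(1+6\delta L)+b/2.$$
By (6), $b\le12\delta L+o(\beta)\le\beta/3$. $\square$

## 3 Random sets

We now prove Theorem 3. We partition the possible values of $A$ into classes and show that, within a class, $A$ avoids $B$ about as often as a Poisson set with the same marginals would.

### 3.1 Parameters

Write $q_u=\Pr(u\in B)$. Delete from the ground set, and from $A$ and $B$, every vertex with $q_u<\ell^{-2}$. Conditions (a)–(d) are preserved, and the probability of disjointness increases by at most $2/\ell$. By (a), the number $n$ of remaining vertices is at most $2\ell^3$. It now suffices to prove
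$$\Pr(A\cap B=\emptyset)\ge\big(\tfrac12-o(1)\big)e^{-\Lambda}.\tag{7}$$

Set
$$J=\lceil10\Lambda\rceil,\qquad K=e^{2\Lambda},\qquad\theta=\beta^9,\qquad N=\exp(\beta^8\ell),\qquad m_j=\frac{(2\Lambda)^j}{j!}.$$
These satisfy
$$\theta^{-J}\le\ell^{0.03},\qquad m_J\le(e/5)^J\le e^{-6\Lambda},\qquad m_j\ge6^{-J}=\ell^{-o(1)}\quad(0\le j\le J).\tag{8}$$

We write $\mathsf E_B$ for expectation over $B$ with $A$ fixed. An unadorned $\mathsf E$ averages over both sets.

### 3.2 A regular partition

Given a partition of the possible values of $A$, let $y_u$ be the probability that $u\in A$ conditional on the class of $A$. Thus $y_u$ is a function of $A$ that is constant on classes, and
$$\sum_uy_u\le2\ell,\qquad\mathsf E\sum_uq_uy_u=\mathsf E|A\cap B|\le\Lambda/2.$$

**Lemma 8.** *There is a partition with the following two properties.*

**(i)** *Suppose that each value of $A$ is assigned a function $F_A$ on the vertices, with $0\le F_A(u)\le q_u$. If at most $N$ different functions occur within each class, then*
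$$\mathsf E\sum_u(1_{u\in A}-y_u)F_A(u)\le\beta.$$

**(ii)** $\mathsf E\sum_{u\in A}q_uy_u\le3\beta\log^3\ell$.

**Proof.** Define the index of a partition by
$$I=\mathsf E\sum_uq_uy_u\log y_u,$$
with $0\log0=0$. On $[0,1]$ we have $0\ge y\log y\ge-2y\log\ell-1/\ell$. Hence $-\Lambda\log\ell-2\le I\le0$.

Let $y'$ and $I'$ belong to a refinement. Since the average of $y'_u$ over an old class is $y_u$,
$$I'-I=\mathsf E\sum_uq_u\Big(y_u'\log\frac{y_u'}{y_u}-y_u'+y_u\Big)\ge\mathsf E\sum_uq_u\frac{(y_u'-y_u)^2}{2(y_u+y_u')}.$$
Here terms with $y_u=0$ are omitted, and the inequality follows from Taylor's theorem. By Cauchy-Schwarz,
$$\Big(\mathsf E\sum_uq_u|y_u'-y_u|\Big)^2\le2\Lambda(I'-I).$$

Start with a single class. Whenever each class can be split into at most $N$ parts so that $\mathsf E\sum_uq_u|y'_u-y_u|>\beta$, do so. Each such step raises the index by at least $\beta^2/(2\Lambda)$. The process therefore stops within $\beta^{-3}$ steps, with at most $\exp(\beta^5\ell)$ classes.

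For (i), refine the final partition according to the function $F_A$. The left side of (i) equals $\mathsf E\sum_u(y_u'-y_u)F_A(u)$, which is at most $\beta$ by the stopping rule.

For (ii), let $\tilde A$ be a conditionally independent copy of $A$ from the same class. Then $\mathsf E\sum_{u\in A}y_u=\mathsf E|A\cap\tilde A|$. In each class choose a member $U$ that maximizes the conditional mean of $|A\cap U|$. Condition (d), applied to the chosen sets, gives
$$\mathsf E|A\cap\tilde A|\le\beta\ell+2\ell\beta.$$
Since $q_u\le\ell^{-1}\log^3\ell$, this proves (ii). $\square$

Fix this partition from now on.

### 3.3 Sampling

Suppose that each value of $A$ is assigned a subset $A'\subseteq A$. Suppose also that $\omega\in[0,1]$ is a function of $B$ and of the class of $A$. For $j\ge0$ define
$$D_j(u)=\mathsf E_B\left[\omega\,1_{u\in B}\binom{|(B\cap A')\setminus\{u\}|}{j}(1-\theta)^{|(B\cap A)\setminus\{u\}|-j}\right].\tag{9}$$
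For a real number $x$, let $[x]_u$ be the point of the interval $[0,q_u]$ nearest to $x$.

**Lemma 9.** *Let $P=\sum_{j=0}^Jc_jD_j$, where the $c_j$ are constants with $|c_j|\le\ell^{1/8}$. Then*
$$\mathsf E\sum_u(1_{u\in A}-y_u)[P(u)]_u\le2\beta.$$

**Proof.** Fix $A$, and let $T$ contain each vertex of $A$ independently with probability $\theta$. Put
$$\hat D_j(u)=\theta^{-j}\,\mathsf E_B\Big[\omega\,1_{u\in B}\,1\big\{(B\cap T)\setminus\{u\}\text{ is a $j$-element subset of }A'\big\}\Big].$$
The mean of $\hat D_j(u)$ over $T$ is $D_j(u)$.

By (b), adding a vertex to $T$ or removing one changes $\hat D_j(u)$ by at most $\theta^{-j}\ell^{-2}\log^6\ell$. By the Efron-Stein inequality, a function of $m$ independent variables, each of which can change it by at most $a$, has variance at most $ma^2$. In view of (8), the standard deviation of $\hat D_j(u)$ is therefore at most $\ell^{-1.47+o(1)}$ for $j\le J$.

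Since $\sum_u(1_{u\in A}+y_u)\le4\ell$, Markov's inequality shows that with probability $1-o(1)$,
$$\sum_{j=0}^J\sum_u(1_{u\in A}+y_u)\,|\hat D_j(u)-D_j(u)|\le\ell^{-1/4}.\tag{10}$$
Also $|T|\le4\theta\ell$ with probability at least $1/2$. For each $A$, fix a set $T$ with both properties.

Within a class, the functions $\hat D_j$ are determined by the pair $(T,T\cap A')$. The number of such pairs is at most $(2n+1)^{4\theta\ell}\le N$. Hence Lemma 8(i) applies to
$$F_A(u)=\Big[\sum_jc_j\hat D_j(u)\Big]_u.$$
The map $x\mapsto[x]_u$ is 1-Lipschitz. By (10), replacing $F_A(u)$ by $[P(u)]_u$ adds an error of at most $\ell^{-1/8}\le\beta$. $\square$

### 3.4 Bad vertices

A few vertices of $A$ may be responsible for unusually large intersections with $B$. We remove them in stages. Put
$$\lambda=\sum_{u\in B}y_u,\qquad\omega_0=1_{\lambda\le\Lambda}.$$
Since $\mathsf E\lambda\le\Lambda/2$, we have $\mathsf E\omega_0\ge1/2$. For an assignment $A'\subseteq A$ as above, define
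$$M_j(A')=\mathsf E\left[\omega_0\binom{|B\cap A'|}{j}(1-\theta)^{|B\cap A|-j}\right].$$
Both $M_j$ and $D_j$ are nondecreasing in $A'$. Whenever $\omega\le\omega_0$, definition (9) gives
$$\mathsf E\sum_{u\in A'}D_j(u)\le(j+1)M_{j+1}(A'),\qquad 
\mathsf E\sum_uy_uD_j(u)\le\frac{\Lambda}{1-\theta}M_j(A').\tag{11}$$
The first relation is an equality when $\omega=\omega_0$.

**Lemma 10.** *There is an assignment $A^*\subseteq A$ such that $M_j(A^*)\le m_j$ for $0\le j\le J+1$, and*
$$\mathsf E\sum_{u\in A\setminus A^*}q_u\le2\Lambda(J+1)/K.$$

**Proof.** We construct $A=A_0\supseteq A_1\supseteq\dots\supseteq A_{J+1}$ with $M_j(A_j)\le m_j$. This inequality is clear for $j=0$.

Given $A_j$ with $j\le J$, compute $D_j$ using $A'=A_j$ and $\omega=\omega_0$. Let
$$A_{j+1}=\{u\in A_j:D_j(u)\le Km_jq_u\},\qquad F(u)=\min\Big\{q_u,\frac{D_j(u)}{Km_j}\Big\}.$$
By (8), Lemma 9 applies to $P=D_j/(Km_j)$. Combining it with (11), we obtain
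$$\mathsf E\sum_{u\in A}F(u)\le\frac{\Lambda}{(1-\theta)K}+2\beta\le\frac{2\Lambda}K.\tag{12}$$

On $A_j\setminus A_{j+1}$ we have $F(u)=q_u$. So the vertices removed at this stage have expected total $q$-weight at most $2\Lambda/K$.

On $A_{j+1}$ we have $D_j(u)=Km_jF(u)$. By the equality case of (11), monotonicity and (12),
$$(j+1)M_{j+1}(A_{j+1})\le\mathsf E\sum_{u\in A_{j+1}}D_j(u)\le2\Lambda m_j=(j+1)m_{j+1}.$$
This completes the induction. Take $A^*=A_{J+1}$. $\square$

### 3.5 Proof of Theorem 3

For $\theta\le z\le1$ put
$$\omega_z=\omega_0e^{-(1-z)\lambda},\qquad 
Y_z=\omega_z(1-z)^{|B\cap A^*|}(1-\theta)^{|B\cap(A\setminus A^*)|},\qquad g(z)=\mathsf EY_z,$$
with $0^0=1$. At the left endpoint,
$$g(\theta)\ge e^{-\Lambda}\big(\mathsf E\omega_0-\theta\,\mathsf E|A\cap B|\big)\ge\big(\tfrac12-o(1)\big)e^{-\Lambda}.\tag{13}$$
At the right endpoint, Lemma 10 gives
$$g(1)\le\Pr(A^*\cap B=\emptyset)\le\Pr(A\cap B=\emptyset)+o(e^{-\Lambda}).\tag{14}$$
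It remains to show that $g$ decreases very little.

Fix $z\in(\theta,1)$, write $B_u=B\setminus\{u\}$, and define
$$F(u)=\mathsf E_B\Big[\omega_z\,1_{u\in B}\,(1-z)^{|B_u\cap A^*|}(1-\theta)^{|B_u\cap(A\setminus A^*)|}\Big].$$
Then $0\le F(u)\le q_u$, and differentiation gives
$$-g'(z)=\mathsf E\sum_{u\in A^*}F(u)-\mathsf E[\lambda Y_z].$$
For $u\notin A$ we have $\mathsf E_B[1_{u\in B}Y_z]=F(u)$. Hence $\mathsf E_B[\lambda Y_z]\ge\sum_{u\notin A}y_uF(u)$. By Lemma 8(ii),
$$-g'(z)\le\mathsf E\sum_{u\in A^*}F(u)-\mathsf E\sum_uy_uF(u)+3\beta\log^3\ell.\tag{15}$$

For every integer $m\ge0$, Taylor's theorem for $x^m$ at $x=1-\theta$ gives
$$\Big|(1-z)^m-\sum_{j<J}\binom mj(1-\theta)^{m-j}(\theta-z)^j\Big|\le\binom mJ(1-\theta)^{m-J}.$$
Compute the $D_j$ using $A'=A^*$ and $\omega=\omega_z$, and set $P=\sum_{j<J}(\theta-z)^jD_j$. Taking $m=|B_u\cap A^*|$ above shows that $|F(u)-P(u)|\le D_J(u)$. Since $F(u)\in[0,q_u]$, we also have
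$$|F(u)-[P(u)]_u|\le D_J(u).$$

Substitute this in (15), and use $A^*\subseteq A$ and $[P(u)]_u\ge0$. We get
$$-g'(z)\le\mathsf E\sum_u(1_{u\in A}-y_u)[P(u)]_u+\mathsf E\sum_u(1_{u\in A^*}+y_u)D_J(u)+3\beta\log^3\ell.$$
The first term is at most $2\beta$ by Lemma 9. By (11) and Lemma 10, the second is at most
$$(J+1)m_{J+1}+2\Lambda m_J=4\Lambda m_J.$$
It follows from (8) that $-g'(z)\le e^{-2\Lambda}$.

Therefore $g(1)\ge g(\theta)-e^{-2\Lambda}$. Together with (13) and (14), this proves (7). $\square$

## 4 Odd intersections

We finish with the proof of Theorem 4, which uses the MacWilliams identity [11] at its self-dual point.

Identify sets of vertices with vectors in $\mathbb F_2^V$. Put $\rho=\sqrt2-1$, so that $(1-\rho)/(1+\rho)=\rho$. For a collection $\mathcal S$ of vectors let $W(\mathcal S)=\sum_{x\in\mathcal S}\rho^{|x|}$, and let $R=|E(H)|\rho^k$.

Let $C_0$ and $C_1$ consist of the sums of an even and an odd number of edges, respectively. For $i=0,1$, let $P_i$ consist of the vectors whose inner product with every edge is $i$. The parity assumption gives $C_i\subseteq P_i$. In particular, $C_0$ and $C_1$ partition the span $C$ of the edges.

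A set $x\in P_1$ meets every edge, so its complement contains no edge. As $H$ is not 2-colorable, $x$ contains an edge $e$. Then $x\setminus e\in P_0$, and $x\setminus e\in C_0$ if $x\in C_1$. Hence
$$W(P_1)\le R\,W(P_0),\qquad W(C_1)\le R\,W(C_0).\tag{16}$$

For every vector $a$,
$$\sum_x(-1)^{a\cdot x}\rho^{|x|}=(1+\rho)^{|V|}\rho^{|a|}.$$
Expanding the indicator of $P_i$ in the characters indexed by $C$ therefore gives
$$W(P_i)=\frac{(1+\rho)^{|V|}}{|C|}\Big(W(C_0)+(-1)^iW(C_1)\Big).$$
Combining this with (16), we find
$$R\ge\frac{W(C_0)-W(C_1)}{W(C_0)+W(C_1)}\ge\frac{1-R}{1+R}.$$
Thus $R\ge\rho$, which is to say $|E(H)|\ge(1+\sqrt2)^{k-1}$. $\square$
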